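\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}{\mathbf y}
\newcommand{\LL}{\mathcal L}
\def\<{\langle}
\def\>{\rangle}

\title{Vector shape parameters and the existence of non-central\\ Wishart distributions on homogeneous cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Letac and Massam found all pairs $(p,w)$ such that $(\det s)^{-p}\exp\tr(s^{-1}w)$ is the Laplace transform of a positive measure on the positive semidefinite matrices. We solve the same problem for a generalized power with an arbitrary vector exponent, on an arbitrary homogeneous cone, and for every non-centrality parameter. This extends the whole of Gindikin's theorem to the non-central case. On a symmetric cone the answer is an explicit rule involving the ranks of all the leading blocks of $w$. The proof also constructs the measure whenever it exists.
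\end{abstract}

\section{Introduction}

Take independent Gaussian vectors $Y_1,\dots,Y_n$ in $\R^r$ with means $m_1,\dots,m_n$ and a common invertible covariance $\Sigma$. The law of $X=\sum_iY_iY_i^\top$ is a non-central Wishart distribution. With $s_0=(2\Sigma)^{-1}$ and $w=s_0(\sum_im_im_i^\top)s_0$, its Laplace transform is $L(s_0+s)/L(s_0)$, where $p=n/2$ and
\begin{equation}\label{scalar}
L(s)=(\det s)^{-p}\exp\tr(s^{-1}w).
\end{equation}
Letac and Massam \cite{LM} proved that, for real $p$ and positive semidefinite $w$, the function \eqref{scalar} is the Laplace transform of a positive measure exactly when $2p\ge r-1$, or $2p\in\{0,\dots,r-2\}$ and $\rank w\le2p$. Mayerhofer \cite{May19} extended the necessity of these conditions to symmetric cones.

For $w=0$ much more is known. Gindikin's theorem \cite{Gin,Ishi00} allows any homogeneous cone, and it allows one exponent for each leading minor. For real matrices, let $\Delta_j(s)$ be the leading minor of order $j$, with $\Delta_0=1$, and let $\sigma_j=\Delta_j/\Delta_{j-1}$. The function to be studied is then
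\begin{equation}\label{vector}
\sigma_1(s)^{-p_1}\cdots\sigma_r(s)^{-p_r}\exp\tr(s^{-1}w),\qquad p\in\R^r .
\end{equation}
For which $(p,w)$ is \eqref{vector} the Laplace transform of a positive measure, and what happens on other cones? We obtain the following answers.

\begin{itemize}
\item[(a)] Let $\rho_j$ be the rank of the leading block of order $j$ of $w$, with $\rho_0=0$. For $\eps\in\{0,1\}^r$ put
\begin{equation}\label{g}
g_j(\eps)=\min_{j\le l\le r}\,(\rho_{l-1}+r-l+\eps_{j+1}+\dots+\eps_l).
\end{equation}
Let $\tilde g_j(\eps)$ be the same minimum with $\rho_j$ in place of $\rho_{j-1}$ in the term $l=j$. For $j=r,\dots,1$ in turn, set $\eps_j=0$ if $2p_j=g_j(\eps)=\tilde g_j(\eps)$, and $\eps_j=1$ otherwise. The measure exists if and only if $w$ is positive semidefinite and $2p_j\ge g_j(\eps)$ for all $j$.
\item[(b)] On an irreducible symmetric cone with Peirce constant $\beta$, the exceptional cone included, the same rule holds with $2p_j/\beta$ in place of $2p_j$.
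\item[(c)] On any homogeneous cone there is a necessary and sufficient rule of the same form. The numbers $g_j$ and $\tilde g_j$ are then obtained from the ranks of explicit quadratic forms.
\end{itemize}

\begin{example}
Let $r=3$ and $w=\diag(1,0,0)$. By (a), the possible shapes form the set
\[
\{p_1\ge\tfrac12,\ p_2=p_3=\tfrac12\}\cup\{p_1\ge1,\ p_2>\tfrac12,\ p_3=\tfrac12\}\cup\{p_1\ge1,\ p_2\ge1,\ p_3>\tfrac12\}.
\]
For $w=\diag(0,0,1)$ they form the set
\[
\{p_1\ge\tfrac12,\ p_2=\tfrac12,\ p_3\ge0\}\cup\{p_1\ge1,\ p_2>\tfrac12,\ p_3\ge0\}.
\]
Thus the rank of $w$ no longer decides the question. Moreover $p=(2,\frac34,\frac34)$ is excluded for the first matrix, although the central measure with this shape has a density. This cannot happen for a scalar shape.
\end{example}

\section{Reduction of the problem: the measures $m(p,Q)$}\label{sec:red}

\subsection{Coordinates on a homogeneous cone}

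Let $N=n_1+\dots+n_r$. For $j<l$, let $V_{lj}$ be a linear space of real $n_l\times n_j$ matrices, of dimension $d_{lj}\ge0$. Assume that
\begin{equation}\label{V}
V_{li}V_{ij}\subset V_{lj},\quad V_{lj}V_{ij}^\top\subset V_{li}\quad(j<i<l),\qquad aa^\top\in\R I_{n_l}\quad(a\in V_{lj}).
\end{equation}
Let $Z$ be the space of symmetric matrices of order $N$ with blocks $s_{ll}\in\R I_{n_l}$ and $s_{lj}\in V_{lj}$. Let $\Omega$ be the set of its positive definite elements. Then $\Omega$ is a homogeneous cone, and every homogeneous cone is linearly isomorphic to such an $\Omega$; see \cite{Ishi06} and \cite[Section 3.2]{GI}. The real symmetric matrices correspond to $n_j=1$ and $V_{lj}=\R$. Keeping only the first $l$ block rows and columns gives a space $Z_l$ and a cone $\Omega_l$.

Let $E_l$ be the space of block rows $(y_1,\dots,y_{l-1},0,\dots,0)$ with $y_j\in V_{lj}$. Let $e_l$ be the $l$th block row of $I_N$, and put $R_l=E_l\oplus\R e_l$. Trailing zero blocks are dropped when convenient. The spaces $R_l$ and $V_{lj}$ carry the scalar product $\<v,v'\>=\tr(vv'^\top)/n_l$. For $j<l$, $a\in V_{lj}$, $v\in R_j$, $y\in E_l$ and $A\in Z_{l-1}$, conditions \eqref{V} give
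\[
av\in E_l,\qquad yv^\top\in V_{lj},\qquad \<av,y\>=\<a,yv^\top\>,\qquad yA\in E_l,\qquad yAy^\top=A[y]I_{n_l},
\]
where $A[y]=\<yA,y\>$. If $A\in\Omega_{l-1}$, the map $y\mapsto yA$ is positive definite on $E_l$. Hence $yA^{-1}\in E_l$, and we write $A^{-1}[y]=\<yA^{-1},y\>$.

For $s\in\Omega$, write its projection on $Z_l$ as $\left(\begin{smallmatrix}A&b^\top\\ b&cI\end{smallmatrix}\right)$ and put
\[
\theta_l=bA^{-1}\in E_l,\qquad\sigma_l=c-A[\theta_l],\qquad v_l=e_l-\theta_l\in R_l .
\]
The coordinates $(A,\theta_l,\sigma_l)$ identify $\Omega_l$ with $\Omega_{l-1}\times E_l\times(0,\infty)$. Block inversion yields
\begin{equation}\label{inv}
s^{-1}=\sum_{j=1}^r\frac{v_j^\top v_j}{\sigma_j},\qquad A^{-1}[y]=\sum_{j<l}\frac{|yv_j^\top|^2}{\sigma_j}\quad(y\in E_l).
\end{equation}
The map $y\mapsto(yv_j^\top)_{j<l}$ is unitriangular. Therefore the determinant of $y\mapsto yA$ on $E_l$ is $\prod_{j<l}\sigma_j^{d_{lj}}$.

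\subsection{The measures}

Let $\LL_l$ be the set of finite functions on $\Omega_l$ which are Laplace transforms of positive measures on the closed dual cone of $\Omega_l$. The set $\LL_0$ consists of the non-negative constants. We often use the continuity theorem: a finite pointwise limit, on an open set, of Laplace transforms of positive measures carried by a given closed set is again such a transform. Thus $\LL_l$ is stable under products, limits and positive mixtures.

It is useful to enlarge the set of non-centrality parameters. Let $Q=(Q_1,\dots,Q_r)$, where $Q_j$ is any quadratic form on $R_j$, with polar form $Q_j(\cdot,\cdot)$. For $p\in\R^r$ put
\[
f_Q(s)=\sum_{j=1}^r\frac{Q_j(v_j)}{\sigma_j},\qquad L_{p,Q}(s)=\sigma_1^{-p_1}\cdots\sigma_r^{-p_r}\,e^{f_Q(s)} .
\]
We say that $m(p,Q)$ \emph{exists} if $L_{p,Q}\in\LL_r$, and $m(p,Q)$ then denotes the measure. The corresponding non-central Wishart laws are the members of its exponential family, with Laplace transforms $L_{p,Q}(s_0+s)/L_{p,Q}(s_0)$ for $s_0\in\Omega$.

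By \eqref{inv}, $f_Q(s)=\tr(s^{-1}w)$ when $Q_j(v)=\tr(vwv^\top)$ for a symmetric matrix $w$ of order $N$. We then say that $Q$ is \emph{attached to} $w$. The derivative of $\sigma_j$ in a direction $w\in Z$ is $\tr(v_jwv_j^\top)/n_j$. So every directional derivative of $\sum_j\gamma_j\log\sigma_j$, with $\gamma\in\R^r$, is also of the form $f_Q$.

Call $Q$ \emph{monotone} if $f_Q(s+h)\le f_Q(s)$ for all $s\in\Omega$ and $h\in\overline\Omega$. This is automatic when $Q$ is attached to a positive semidefinite matrix.

\subsection{Statement of the results}

Fix $j$ and $x=(x_1,\dots,x_r)\in E_1\times\dots\times E_r$. For $v\in R_j$ and $a=(a_l)_{l>j}$ with $a_l\in V_{lj}$, put
\[
X_l=v+\sum_{j<i\le l}a_i^\top x_i .
\]
By \eqref{V}, we have $a_lX_{l-1}\in E_l$, and $yX_{l-1}^\top\in V_{lj}$ for $y\in E_l$. Define the quadratic form
\begin{equation}\label{G}
G_j^x(Q):\ (v,a)\longmapsto Q_j(v)+\sum_{l>j}\bigl\{2Q_l(a_lX_{l-1},x_l)+|a_l|^2Q_l(x_l)\bigr\}.
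\end{equation}
If $Q$ is attached to $w$, the sum telescopes and
\begin{equation}\label{Gw}
G_j^x(Q)(v,a)=\tr(X_rwX_r^\top).
\end{equation}
For $\eps\in\{0,1\}^r$ put
\[
\tilde\tau_j(\eps)=\sum_{l>j}\eps_ld_{lj}+\max\{\rank G_j^x(Q):\ x_l=0\text{ whenever }\eps_l=1\}.
\]
Define $\tau_j(\eps)$ in the same way, after restricting $G_j^x(Q)$ to $v\in E_j$. For instance, if $Q$ is attached to a positive semidefinite $w$, then
\[
\tau_j(\eps)=\sum_{l>j}\eps_ld_{lj}+\max_x\,\dim\Bigl\{\Bigl(E_j+\sum_{l>j,\ \eps_l=0}V_{lj}^\top x_l\Bigr)w\Bigr\},
\]
and $\tilde\tau_j(\eps)$ is obtained by writing $R_j$ for $E_j$.

These integers depend on $\eps$ only through $\eps_{j+1},\dots,\eps_r$. Given $p$, we can therefore define $\eps$ from $j=r$ down to $j=1$ by
\begin{equation}\label{rule}
\eps_j=0\ \text{ if }\ 2p_j=\tau_j(\eps)=\tilde\tau_j(\eps),\qquad\eps_j=1\ \text{ otherwise.}
\end{equation}
The first proposition below is our main result.

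\begin{proposition}\label{main}
Let $p\in\R^r$ and $Q$ be arbitrary, and let $\eps$ be given by \eqref{rule}. Then $m(p,Q)$ exists if and only if $Q$ is monotone and $2p_j\ge\tau_j(\eps)$ for all $j$.
\end{proposition}

For $Q=0$ we have $\tau_j=\tilde\tau_j=\sum_{l>j}\eps_ld_{lj}$, and Proposition~\ref{main} is Gindikin's theorem. At the other extreme, the set of shapes is a closed orthant.

\begin{proposition}\label{full}
Put $d_j=\sum_{i<j}d_{ji}+\sum_{l>j}d_{lj}$. If $2p_j\ge d_j$ for all $j$, then $m(p,Q)$ exists for every monotone $Q$. If $Q$ is attached to a positive definite matrix, these inequalities are also necessary.
\end{proposition}

Now let $J$ be a simple Euclidean Jordan algebra with Peirce constant $\beta$, Jordan frame $c_1,\dots,c_r$ and scalar product $(x|y)=\tr(xy)$; see \cite{FK}. Let $P_j$ be the orthogonal projection on the Peirce subalgebra with unit $c_1+\dots+c_j$. Let $\Delta_j$ be the corresponding principal minor, and put $\sigma_j=\Delta_j/\Delta_{j-1}$. For $w\in J$, define $g_j$ and $\tilde g_j$ as in \eqref{g}, with $\rho_j=\rank P_jw$.

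\begin{proposition}\label{sym}
Let $p\in\R^r$ and $w\in J$. Define $\eps$ by \eqref{rule}, with $(\beta g_j,\beta\tilde g_j)$ in place of $(\tau_j,\tilde\tau_j)$. Then $\prod_j\sigma_j^{-p_j}\exp(s^{-1}|w)$ is the Laplace transform of a positive measure on the closed cone of $J$ if and only if $w$ lies in this closed cone and $2p_j\ge\beta g_j(\eps)$ for all $j$.

When all the $p_j$ equal $\beta n/2$ for a real number $n$, these inequalities mean that either $n\ge r-1$, or $n\in\{0,\dots,r-2\}$ and $\rank w\le n$.
\end{proposition}

Section~\ref{sec:comp} constructs the measures, and Section~\ref{sec:lem} contains three lemmas. Section~\ref{sec:non} shows that there is no measure when the construction fails, and proves Propositions~\ref{main} and~\ref{full}. Proposition~\ref{sym} is proved in Section~\ref{sec:sym}. Neither Gindikin's theorem nor the theorem of \cite{LM} is used.

\section{Computation of the measure $m(p,Q)$}\label{sec:comp}

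\subsection{A Bessel function}

For $q\ge0$ let $B_q(t)=\sum_{n\ge0}t^n/\{n!\,\Gamma(q+n)\}$, with $1/\Gamma(0)=0$. Termwise integration and the relation $B_q'=B_{q+1}$ give, for $t,t'\ge0$,
\begin{equation}\label{B}
\sigma^{-q}e^{t/\sigma}=\mathbf 1_{q=0}+\int_0^\infty e^{-\sigma z}z^{q-1}B_q(zt)\,dz,\qquad B_q(t+t')=\sum_{n\ge0}\frac{t'^n}{n!}B_{q+n}(t).
\end{equation}

\begin{lemma}\label{bessel}
The function $\zeta\mapsto B_q(|\zeta|^2)$ on $\R^k$ has the form $\int e^{-2\<\xi,\zeta\>}\alpha_{q,k}(d\xi)$, with $\alpha_{q,k}$ a positive measure, if and only if $2q\ge k$. The support of $\alpha_{q,k}$ is the closed unit ball if $2q>k$, and the unit sphere if $2q=k$. For $k=0$ these two sets are $\{0\}$ and $\emptyset$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear, so let $k\ge1$. If $2q>k$, take the density $\pi^{-k/2}(1-|\xi|^2)^{q-k/2-1}/\Gamma(q-k/2)$ on the ball. If $2q=k$, take the uniform measure of mass $1/\Gamma(q)$ on the sphere. In both cases the odd moments vanish and the integral of $\<\xi,\zeta\>^{2n}$ is $(1/2)_n|\zeta|^{2n}/\Gamma(q+n)$. Summing gives the formula, which is Poisson's integral.

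Conversely, suppose that $\alpha_{q,k}$ exists. Then $q>0$, because $B_0$ vanishes at $0$ but not identically. Since $\log B_q(|\zeta|^2)\sim2|\zeta|$ at infinity, the measure is carried by the unit ball. The terms of order two show that the mean of $|\xi|^2$ under the normalized measure is $k/(2q)$. Hence $k\le2q$.
\end{proof}

\subsection{Removal of the last row}

Write $(A,\theta,\sigma)$ for $(A,\theta_r,\sigma_r)$. For $y\in E_r$, define parameters on $\Omega_{r-1}$ by
\[
p'=(p_j)_{j<r},\qquad p^-=(p_j-\tfrac12d_{rj})_{j<r},\qquad Q^y_j(v)=Q_j(v)-|yv^\top|^2\quad(j<r).
\]
By \eqref{inv}, $f_{Q^y}(A)=f_{Q^0}(A)-A^{-1}[y]$. Normalize Lebesgue measure on $E_r$ by $\int e^{-|u|^2}du=1$. The Gaussian integral then reads
\begin{equation}\label{gauss}
L_{p',Q^0}(A)\,e^{-2\<y,\zeta\>}=L_{p^-,Q^y}(A)\int_{E_r}e^{-A[u+\zeta]+2\<u,y\>}\,du\qquad(\zeta\in E_r).
\end{equation}

Suppose that $Q_r\ge0$. Let $k$ and $\tilde k$ be its ranks on $E_r$ and on $R_r$, so that $k=\tau_r$ and $\tilde k=\tilde\tau_r$. We can write
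\[
Q_r(te_r-\zeta)=|M^\top\zeta-t\xi_0|^2+\omega t^2\qquad(t\in\R,\ \zeta\in E_r),
\]
where $M:\R^k\to E_r$ is injective, $\xi_0\in\R^k$ and $\omega\ge0$. Here $\omega>0$ if and only if $\tilde k>k$. Let $D$ and $S$ be the images under $M$ of the closed unit ball and of the unit sphere. The points of $S$ are the vectors $y(x)=MM^\top x$ with $x\in E_r$ and $Q_r(x)=1$. They satisfy
\begin{equation}\label{yx}
\<y(x),\zeta\>=Q_r(x,\zeta)\qquad(\zeta\in E_r).
\end{equation}

Suppose also that $2p_r\ge k$. For $z>0$, let $\kappa_z$ be the image under $M$ of the measure
\[
e^{2\sqrt z\<\xi,\xi_0\>}\sum_{n\ge0}\frac{(z\omega)^n}{n!}\,\alpha_{p_r+n,k}(d\xi).
\]
Lemma~\ref{bessel} and \eqref{B} give
\begin{equation}\label{kappa}
\int e^{-2\<y,\zeta\>}\kappa_z(dy)=B_{p_r}\bigl(Q_r(\sqrt z\,e_r-\zeta)\bigr).
\end{equation}
There are three cases.
\begin{itemize}
\item[I.] If $2p_r>k$ or $\tilde k>k$, then $\supp\kappa_z=D$.
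\item[II.] If $2p_r=k=\tilde k>0$, then $\supp\kappa_z=S$.
\item[III.] If $p_r=0$ and $Q_r=0$, then $\kappa_z=0$.
\end{itemize}
We say that $(p,Q)$ satisfies \emph{condition} (C) if $Q_r\ge0$, $2p_r\ge k$, and the following measures exist: $m(p^-,Q^y)$ for all $y\in D$ in case I; $m(p^-,Q^y)$ for all $y\in S$ in case II; $m(p',Q^0)$ in case III.

\begin{proposition}\label{constr}
If $Q_r\ge0$ and $2p_r\ge k$, then
\begin{equation}\label{star}
L_{p,Q}(s)=\mathbf 1_{p_r=0}\,L_{p',Q^0}(A)+\int_0^\infty\!\!\int_{E_r}e^{-\sigma z-A[u+\sqrt z\theta]}H(A,u,z)\,du\,dz,
\end{equation}
where
\[
H(A,u,z)=z^{p_r-1}\int e^{2\<u,y\>}L_{p^-,Q^y}(A)\,\kappa_z(dy).
\]
If condition {\rm(C)} holds, then $m(p,Q)$ exists.
\end{proposition}

\begin{proof}
We have $L_{p,Q}(s)=L_{p',Q^0}(A)\,\sigma^{-p_r}\exp\{Q_r(e_r-\theta)/\sigma\}$. Apply \eqref{B}, and then \eqref{kappa} and \eqref{gauss} with $\zeta=\sqrt z\theta$. All the integrands are non-negative, and \eqref{star} follows.

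The expression $\sigma z+A[u+\sqrt z\theta]=A[u]+2\sqrt z\<b,u\>+cz$ is a linear form in $s$ which is positive on $\Omega$. Under (C), the double integral in \eqref{star} is therefore a positive mixture of elements of $\LL_r$. The first term belongs to $\LL_r$ by hypothesis in case III, and it is absent in case II. In case I it belongs to $\LL_r$ by \eqref{gauss} with $y=\zeta=0$.
\end{proof}

\begin{remark}
Iterating \eqref{star} gives a Bartlett decomposition of $m(p,Q)$, in which $(u,\sqrt z)$ is one column of the triangular factor. Take for example real matrices, $w=I_r$ and all $p_j=(r-1)/2$. The exponent met at row $l$ is $(l-1)/2$, so the first term of \eqref{star} appears only at row $1$. It produces the singular part of rank $r-1$ found in \cite{LM}.
\end{remark}

\section{Three lemmas in the cone $\Omega$}\label{sec:lem}

The first two lemmas follow monotonicity and the integers $\tau_j$ through the removal of a row.

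\begin{lemma}\label{mono}
If $m(p,Q)$ exists, then $Q$ is monotone. If $Q$ is monotone, then $Q_r\ge0$ and $Q^y$ is monotone for all $y\in D$.
\end{lemma}

\begin{proof}
Elements of $\LL_r$ are non-increasing, and $t\log L_{p,Q}(ts)\to f_Q(s)$ as $t\downarrow0$. This proves the first statement.

Let $Q$ be monotone. Increasing $c$ alone shows that $Q_r(e_r-\theta)\ge0$ for all $\theta$, so $Q_r\ge0$. Take $h\in\overline\Omega_{r-1}$ and $\gamma\in E_r$, and put $\eta=\theta+\gamma$. The matrix $\left(\begin{smallmatrix}h&h\eta^\top\\ \eta h&\eta h\eta^\top\end{smallmatrix}\right)$ lies in $\overline\Omega$. In this direction the derivatives of $A$, $\theta$ and $\sigma$ are $h$, $\gamma hA^{-1}$ and $h[\gamma]$. With $x=(e_r-\theta)/\sigma$, we obtain
\[
\partial_hf_{Q^0}(A)-2Q_r(x,\gamma hA^{-1})-Q_r(x)\,h[\gamma]\le0 .
\]
For fixed $A$, $h$ and $\gamma$, the vector $x$ runs over an open half-space of $R_r$ with boundary $E_r$. So the inequality also holds for $x\in E_r$.

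Taking $x=0$ shows that $Q^0$ is monotone. Next take $x\in E_r$ with $Q_r(x)=1$, and put $y=y(x)$ and $\gamma=-yA^{-1}$. By \eqref{yx}, $Q_r(x,\gamma hA^{-1})=-h[\gamma]$. The left side becomes $\partial_hf_{Q^0}(A)+h[yA^{-1}]=\partial_hf_{Q^y}(A)$. Thus $Q^y$ is monotone for $y\in S$. The identity $Q^{ty}=(1-t^2)Q^0+t^2Q^y$ covers the rest of $D$.
\end{proof}

\begin{lemma}\label{ranks}
Let $Q$ be monotone. The following statements hold for all $j<r$ and all $\eps=(\eps',\eps_r)$, and they also hold with $\tilde\tau$ in place of $\tau$.
\begin{itemize}
\item[\rm(i)] If $\eps_r=1$, then $\tau_j(\eps;Q)=d_{rj}+\tau_j(\eps';Q^y)$ for all $y\in D\setminus S$.
\item[\rm(ii)] If $\eps_r=0$ and $k>0$, the same equality holds for $y$ in a dense subset of $S$ which depends only on $Q$.
\item[\rm(iii)] If $\eps_r=0$ and $k=0$, then $\tau_j(\eps;Q)=\tau_j(\eps';Q^0)$.
\end{itemize}
\end{lemma}

\begin{proof}
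Write $x=(x',x_r)$. If $Q_r(x_r)=0$, then $Q_r(x_r,\cdot)=0$ because $Q_r\ge0$. In that case
\begin{equation}\label{G0}
G_j^x(Q)=G_j^{x'}(Q^0).
\end{equation}
The forms $v\mapsto|yv^\top|^2$ are attached to $y^\top y/n_r$. Since \eqref{G} is linear in $Q$, formula \eqref{Gw} gives
\begin{equation}\label{G1}
G_j^{x'}(Q^y)=G_j^{x'}(Q^0)-|yX_{r-1}^\top|^2\qquad(y\in E_r).
\end{equation}
If $Q_r(x_r)=1$ and $y=y(x_r)$, then $Q_r(a_rX_{r-1},x_r)=\<a_r,yX_{r-1}^\top\>$ by \eqref{yx}. Completing the square, we get
\begin{equation}\label{G2}
G_j^x(Q)=G_j^{x'}(Q^y)+|a_r+yX_{r-1}^\top|^2 .
\end{equation}
Multiplying $x_r$ by a non-zero constant only rescales $a_r$, and $G_r^x(Q)=Q_r$. Hence \eqref{G0}, \eqref{G2}, Lemma~\ref{mono} and induction on $r$ show that all the forms \eqref{G} of a monotone parameter are positive semidefinite.

Statement (iii), and statement (i) for $y=0$, follow from \eqref{G0}. Let $y=ty_0$ with $y_0\in S$ and $0\le t<1$. By \eqref{G1} and the positivity of $G_j^{x'}(Q^{y_0})$,
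\[
(1-t^2)\,G_j^{x'}(Q^0)\le G_j^{x'}(Q^y)\le G_j^{x'}(Q^0).
\]
So the two forms have the same rank on every subspace, which proves (i).

For (ii), formula \eqref{G2} gives $\rank G_j^x(Q)=d_{rj}+\rank G_j^{x'}(Q^y)$, with or without the restriction $v\in E_j$. The coefficients of $G_j^x(Q)$ are polynomials in $x$. So, for $x_r$ in a dense open subset of $E_r$, we have $Q_r(x_r)>0$ and the maximum of the rank over $x'$ equals its maximum over $x$. Intersect the finitely many open sets obtained in this way. The image of the intersection under $x_r\mapsto y(x_r/\sqrt{Q_r(x_r)})$ is dense in $S$.
\end{proof}

The third lemma describes conditioning on the last row.

\begin{lemma}\label{slice}
Let $F\in\LL_l$ have the form
\[
F(A,\theta,\sigma)=F^0(A)+\int_0^\infty e^{-\sigma z}K(A,\theta,z)\,dz,
\]
where $K\ge0$ is continuous in $z$.
\begin{itemize}
\item[\rm(i)] We have $F^0\in\LL_{l-1}$.
\item[\rm(ii)] For fixed $A$ and $z>0$, the function $\zeta\mapsto e^{A[\zeta]}K(A,\zeta/\sqrt z,z)$ is the Laplace transform of a positive measure on $E_l$.
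\item[\rm(iii)] Suppose that $K(A,\theta,z)=\int e^{-A[u+\sqrt z\theta]}H(A,u,z)\,du$, where $H\ge0$ is continuous in $(u,z)$. Then $H(\cdot,u,z)\in\LL_{l-1}$ for all $u\in E_l$ and $z>0$.
\end{itemize}
\end{lemma}

\begin{proof}
A linear form on $Z_l$ can be written as
\[
\ell_0(A)+2\<b,x\>+cz=\ell_0(A)+2\<\theta A,x\>+zA[\theta]+z\sigma .
\]
Suppose that it is non-negative on $\Omega_l$. Then $z\ge0$. If $z=0$, then $x=0$ and $\ell_0\ge0$ on $\Omega_{l-1}$. If $z>0$, put $u=x/\sqrt z$ and $\ell(A)=\ell_0(A)-A[u]$. The form becomes $\ell(A)+A[u+\sqrt z\theta]+z\sigma$, and $\ell\ge0$ on $\Omega_{l-1}$.

Let $\mu$ be the measure with Laplace transform $F$. Letting $\sigma\to\infty$ shows that $F^0$ is the transform of the restriction of $\mu$ to $\{z=0\}$. This is (i).

On $\{z>0\}$, let $\mu_A$ be the image of $e^{-\ell(A)}\mu$ under $(\ell,u,z)\mapsto(u,z)$. By uniqueness of Laplace transforms in $\sigma$, the $z$-marginal of $e^{-A[u+\sqrt z\theta]}\mu_A$ is $K(A,\theta,z)\,dz$. For a compact interval $U\subset(0,\infty)$, it follows that
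\[
\int_Ue^{zA[\theta]}K(A,\theta,z)\,dz=\int_{z\in U}e^{-A[u]-2\sqrt z\<uA,\theta\>}\mu_A(du,dz).
\]
The right side is a Laplace transform in $\theta$. Divide by the length of $U$ and shrink $U$ to a point. This gives (ii).

In case (iii), uniqueness of Laplace transforms in $(b,c)$ gives $\mu_A=H(A,u,z)\,du\,dz$ for each $A$. For a closed ball $U\subset E_l\times(0,\infty)$, the function
\[
A\mapsto\int_UH(A,u,z)\,du\,dz=\int_{(u,z)\in U}e^{-\ell(A)}d\mu
\]
therefore lies in $\LL_{l-1}$. Divide by the volume of $U$ and shrink $U$ to a point.
\end{proof}

\section{$m(p,Q)$ does not exist when the construction fails}\label{sec:non}

Conditioning $m(p,Q)$ on its last row does not produce a single function $L_{p^-,Q^y}$. It produces a mixture of them, and a mixture could be a Laplace transform although some of its components are not. However, the row $u$ is arbitrary, so we obtain the mixture with every weight $e^{2\<u,y\>}$. We show that this is enough to separate the components.

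For $0\le l\le r$, let $\mathcal Y_l=E_{l+1}\oplus\dots\oplus E_r$. For $\by=(y_{l+1},\dots,y_r)\in\mathcal Y_l$, define a parameter $Q^{\by}$ on $\Omega_l$ by
\[
Q_j^{\by}(v)=Q_j(v)-\sum_{i>l}|y_iv^\top|^2\qquad(j\le l).
\]
Everything proved above applies to $\Omega_l$ in place of $\Omega$, and $(Q^{\by})^y=Q^{(y,\by)}$ for $y\in E_l$.

\begin{proposition}\label{sep}
Let $p\in\R^l$. Let $\nu$ be a finite positive measure with compact support in $\mathcal Y_l$, such that $Q^{\by}$ is monotone for all $\by\in\supp\nu$. Suppose that
\[
F_\lambda=\int e^{2\<\lambda,\by\>}L_{p,Q^{\by}}\,\nu(d\by)
\]
belongs to $\LL_l$ for every $\lambda\in\mathcal Y_l$. Then, for $\nu$-almost every $\by$, the measure $m(p,Q^{\by})$ exists and, if $l\ge1$, the pair $(p,Q^{\by})$ satisfies {\rm(C)}.
\end{proposition}

\begin{proof}
We use induction on $l$. There is nothing to prove if $l=0$ or $\nu=0$. Otherwise put $q=p_l$.

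\smallskip
\emph{First step: $q\ge0$.} The function $F_\lambda$ is non-increasing in $\sigma$, and $\sigma^qF_\lambda$ has a positive limit as $\sigma\to\infty$. Hence $q\ge0$. By Lemma~\ref{mono}, $Q_l^{\by}\ge0$ on $\supp\nu$. So, by \eqref{B}, Lemma~\ref{slice} applies to $F_\lambda$ with
\begin{align*}
F^0(A)&=\mathbf 1_{q=0}\int e^{2\<\lambda,\by\>}L_{p',Q^{(0,\by)}}(A)\,\nu(d\by),\\
K(A,\theta,z)&=z^{q-1}\int e^{2\<\lambda,\by\>}L_{p',Q^{(0,\by)}}(A)\,B_q\bigl(zQ_l^{\by}(e_l-\theta)\bigr)\,\nu(d\by).
\end{align*}

\emph{Second step: the rank inequality.} In Lemma~\ref{slice}(ii), divide by $z^{q-1}$ and let $z\to0$. We find that, for all $A$ and $\lambda$, the function
\begin{equation}\label{loc}
\zeta\longmapsto e^{A[\zeta]}\int e^{2\<\lambda,\by\>}L_{p',Q^{(0,\by)}}(A)\,B_q\bigl(Q_l^{\by}(\zeta)\bigr)\,\nu(d\by)
\end{equation}
is the Laplace transform of a positive measure on $E_l$.

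Let $\Pi$ be the orthogonal projection of $\mathcal Y_l$ which keeps the first $l-1$ blocks of each $y_i$. For $\zeta\in E_l$, the number $Q_l^{\by}(\zeta)$ depends on $\by$ only through $\Pi\by$. Fix $\by_0\in\supp\nu$, and choose $A=tI$ and $\lambda=\Pi\by_0/t$ with $t>0$. At this $A$ we have $v_j=e_j$ and $\sigma_j=t$ for $j<l$. Hence \eqref{loc} is a positive multiple of
\[
e^{t|\zeta|^2}\int B_q\bigl(Q_l^{\by}(\zeta)\bigr)\,\nu_t(d\by),
\]
where $\nu_t$ is the probability proportional to $e^{-|\Pi\by-\Pi\by_0|^2/t}\nu(d\by)$. As $t\to0$, the law of $\Pi\by$ under $\nu_t$ tends to the point mass at $\Pi\by_0$. Therefore $\zeta\mapsto B_q(Q_l^{\by_0}(\zeta))$ is the Laplace transform of a positive measure. Restrict it to a complement of the kernel of $Q_l^{\by_0}$ in $E_l$. Lemma~\ref{bessel} shows that $2q$ is at least the rank of $Q_l^{\by_0}$ on $E_l$.

\smallskip
\emph{Third step: the remaining rows.} The measures $\kappa_z^{\by}$ associated with $(p,Q^{\by})$ are now defined for all $\by\in\supp\nu$. Their supports lie in a fixed compact set, so \eqref{kappa} shows that they depend weakly continuously on $(z,\by)$. Integrate \eqref{star} against $e^{2\<\lambda,\by\>}\nu(d\by)$, and apply Lemma~\ref{slice}(iii) at $z=1$. With $\nu'(dy,d\by)=\kappa_1^{\by}(dy)\,\nu(d\by)$, this gives
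\[
\int e^{2\<u,y\>+2\<\lambda,\by\>}L_{p^-,Q^{(y,\by)}}\,\nu'(dy,d\by)\in\LL_{l-1}\qquad\text{for all }(u,\lambda)\in\mathcal Y_{l-1}.
\]
By Lemma~\ref{mono}, $Q^{(y,\by)}$ is monotone $\nu'$-almost everywhere. It is then monotone on $\supp\nu'$, since monotonicity is a closed condition. So the induction hypothesis applies to $\nu'$.

Thus, for $\nu$-almost every $\by$, the measure $m(p^-,Q^{(y,\by)})$ exists for $\kappa_1^{\by}$-almost every $y$. By the continuity theorem, it exists for all $y\in\supp\kappa_1^{\by}$. This is (C) for the $\by$ which fall under case I or case II.

Case III occurs only if $q=0$. Then Lemma~\ref{slice}(i) allows us to apply the induction hypothesis to $p'$ and $\delta_0\otimes\nu$. So $m(p',Q^{(0,\by)})$ exists for $\nu$-almost every $\by$. Hence (C) holds almost everywhere, and Proposition~\ref{constr} gives the existence of $m(p,Q^{\by})$.
\end{proof}

Take $l=r$ and $\nu=\delta_0$, and combine the result with Proposition~\ref{constr}. We obtain
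\begin{equation}\label{equiv}
\text{for monotone $Q$, the measure $m(p,Q)$ exists if and only if (C) holds.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{main}]
By Lemma~\ref{mono}, we may assume that $Q$ is monotone. Then so is $Q^y$ for $y\in D$. We use induction on $r$, the case $r=0$ being trivial. The inequality for $j=r$ is $2p_r\ge k$. It is part of (C), so we may assume it. Rule \eqref{rule} gives $\eps_r=1$ in case I, and $\eps_r=0$ in cases II and III.

In cases I and II, Lemma~\ref{ranks} provides a dense set of points $y$ of $\supp\kappa_z$ such that
\[
2p_j-\tau_j(\eps;Q)=2p_j^--\tau_j(\eps';Q^y)
\]
for all $j<r$ and all $\eps'$, and likewise for $\tilde\tau$. For such a $y$, rule \eqref{rule} selects the same $\eps'$ for $(p^-,Q^y)$ as for $(p,Q)$. By the induction hypothesis, the inequalities for $j<r$ are equivalent to the existence of $m(p^-,Q^y)$. The set of $y$ for which this measure exists is closed. Hence these inequalities are equivalent to (C).

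In case III, the same conclusion follows from Lemma~\ref{ranks}(iii) and the induction hypothesis for $(p',Q^0)$. We conclude by \eqref{equiv}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{full}]
The form \eqref{G} does not involve $a_l$ when $x_l=0$. Hence $\tau_j(\eps)\le d_j$ for every $\eps$, and the first statement follows from Proposition~\ref{main}.

Let $w$ be positive definite. We show that $\tau_j(\eps)=d_j$ for every $\eps$. If $\eps_l=0$ and $E_l\ne0$, let $i(l)$ be the largest $i<l$ with $V_{li}\ne0$, and choose a unit vector $x_l$ whose only non-zero block has index $i(l)$. Otherwise put $x_l=0$.

We claim that $x_lx_{l'}^\top=0$ for $l'<l$. This is clear unless both vectors are non-zero and $i(l)=i(l')$. In that case $l'>i(l)$, so $x_lx_{l'}^\top\in V_{ll'}=0$.

Now let $v\in E_j$. Let $l>j$ satisfy $\eps_l=0$ and $V_{lj}\ne0$. Then $i(l)\ge j$, so $x_lv^\top=0$ and $x_lX_r^\top=a_l$. Thus $X_r$ determines all the $a_l$ with $\eps_l=0$, and then $v$. By \eqref{Gw}, the form $G_j^x(Q)$ is positive definite in these variables. Hence $\tau_j(\eps)=d_j$.
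\end{proof}

\section{The case of symmetric cones}\label{sec:sym}

Let $J_{lj}$, $j<l$, be the Peirce spaces of $J$, with the norm $|y|^2=(y|y)/2$. The cone of $J$ has a realization \eqref{V} in which $c_j$ is the $j$th diagonal block of $I_N$ and $J_{lj}$ corresponds to $V_{lj}$. In particular $d_{lj}=\beta$.

To obtain it, take $\R c_j\oplus\bigoplus_{i>j}J_{ij}$ as the $j$th block space, with $|c_j|=1$. Let $x\in J_{lj}$ act from block $j$ to block $l$ by $y\mapsto\<x,y\>c_l$ on $J_{lj}$, by $y\mapsto2xy$ on $J_{ij}$ for $i>l$, and by zero on the other summands. The Peirce multiplication rules \cite[Chapter IV]{FK} give \eqref{V}. With $P$ the quadratic representation, the matrix of $s$ has the quadratic form $\sum_i(s|P(u_i)c_i)$, where $u_i\in\R c_i\oplus\bigoplus_{j<i}J_{ij}$. The elements $P(u_i)c_i$ lie in the closed cone, and those with $i=r$ are dense among its elements of rank at most one. So the two cones correspond.

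The two definitions of $\sigma_j(s)$ agree, since both give the supremum of the $t$ such that $P_js-tc_j\in\Omega_j$. The function $(s^{-1}|w)$ is the derivative of $\sum_j\log\sigma_j$ in the direction $w$. It is therefore $f_Q$ with $Q_j(v)=\tr(vwv^\top)/n_j$, in matrix notation.

We need two more standard facts.

First, identify $E_r$ with $\bigoplus_{j<r}J_{rj}$, and put $\psi(y)=P(y)c_r=P_{r-1}(y^2)$. This element lies in the closed cone, has rank at most one and has trace $|y|^2$. For $j<r$ we have $P_j\psi(y)=\psi(y_{\le j})$, where $y_{\le j}$ keeps the first $j$ components of $y$. The Jordan form of the Schur complement is $\sigma_r(A+y+cc_r)=c-(A^{-1}|\psi(y))$; see \cite[Section VI.3]{FK}. Thus $A^{-1}[y]=(A^{-1}|\psi(y))$, and $Q^y$ corresponds to
\[
w^y=P_{r-1}w-\psi(y).
\]

Second, the triangular group of the frame multiplies each $\sigma_j$ by a constant and preserves the ranks $\rho_j$. Each of its orbits in the closed cone contains an element $\sum_i\delta_ic_i$ with $\delta_i\in\{0,1\}$; see \cite{Ishi00}.

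\begin{proof}[Proof of Proposition~\ref{sym}]
The gradient of $(s^{-1}|w)$ is $-P(s^{-1})w$. So $Q$ is monotone if and only if $w$ lies in the closed cone, which we now assume. We repeat the induction used for Proposition~\ref{main}. By the second fact above, at each step we may take $w=\sum_i\delta_ic_i$.

Then $k=\beta\rho_{r-1}=\beta g_r$, and $\tilde k>k$ if and only if $\tilde g_r>g_r$. The set $D$ is the unit ball of the sum of the $J_{ri}$ with $i<r$ and $\delta_i=1$. For $y\in D$ and $j<r$, the element $\psi(y_{\le j})$ lies in the Peirce subalgebra with unit $P_jw$. Hence $P_jw^y$ has rank $\rho_j$ if $|y_{\le j}|<1$, and rank $\rho_j-1$ if $|y_{\le j}|=1$.

It remains to check the three statements of Lemma~\ref{ranks} for $\beta g_j$, $j<r$. The arguments apply word for word to $\beta\tilde g_j$.

(i) Let $\eps_r=1$ and $|y|<1$. The ranks do not change. In \eqref{g}, the term $l=r$ is at least the term $l=r-1$. Hence $g_j(\eps;w)=1+g_j(\eps';w^y)$.

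(ii) Let $\eps_r=0$ and $\rho_{r-1}>0$. Take $y\in S$ with a non-zero component in each $J_{ri}$ such that $\delta_i=1$. These points are dense in $S$, and the ranks of $w^y$ are $\min(\rho_i,\rho_{r-1}-1)$. So $1+g_j(\eps';w^y)$ is the minimum of the terms $l<r$ of \eqref{g} and of the numbers
\[
\rho_{r-1}-1+r-l+\eps_{j+1}+\dots+\eps_l\qquad(j\le l<r).
\]
The smallest of these numbers occurs for $l=r-1$, and it equals the term $l=r$ of \eqref{g}. Hence again $g_j(\eps;w)=1+g_j(\eps';w^y)$.

(iii) Let $\eps_r=0$ and $\rho_{r-1}=0$. Then $g_j(\eps;w)=\eps_{j+1}+\dots+\eps_{r-1}=g_j(\eps';w^0)$.

This proves the criterion. Now suppose that all the $p_j$ equal $\beta n/2$, and put $\rho=\rank w$. The function no longer depends on the frame, so we may assume that $\rho_j=\min(j,\rho)$. We always have $g_j\le r-1$, so the measure exists if $n\ge r-1$.

Let $n<r-1$. As long as $\eps_{j+1}=\dots=\eps_r=1$, we have $g_j=\min(r-1,\rho+r-j)$. If $n$ is none of these integers, then every $\eps_j$ equals $1$, and the inequality $n\ge g_1=r-1$ fails. So $n$ must be an integer with $\rho\le n\le r-2$.

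Conversely, for such an $n$ put $i=r+\rho-n$, so that $\rho+2\le i\le r$. For $j>i$ we get $g_j<n$ and $\eps_j=1$. Let $j\le i$ and suppose that $\eps_{j+1}=\dots=\eps_i=0$. In both $g_j$ and $\tilde g_j$, the terms $l\ge i$ equal $n$ and the other terms are larger. Thus $g_j=\tilde g_j=n$ and $\eps_j=0$. All the inequalities therefore hold.
\end{proof}

\section{Bibliographical comments}

For real matrices and a scalar shape, Peddada and Richards \cite{PR} treated non-centrality of rank one, and Bru \cite{Bru} obtained the laws in the continuous range from Wishart processes. Mayerhofer \cite{May13} discovered that the rank of $w$ is constrained, and he conjectured the exact condition. It was proved by Letac and Massam \cite{LM} and by Graczyk, Ma\l ecki and Mayerhofer \cite{GMM}. The idea of discarding the scale parameter and studying an unbounded measure comes from \cite{LM}.

On symmetric cones, again for a scalar shape, the laws in the continuous range arise in the work of Cuchiero, Keller-Ressel, Mayerhofer and Teichmann \cite{CKMT}. The necessary conditions are due to Mayerhofer \cite{May19}. The last assertion of Proposition~\ref{sym} is included only to recover these results. We know of no earlier characterization of existence in the non-central case for a vector shape, or on a non-symmetric cone.

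The central case of Proposition~\ref{main} is due to Gindikin \cite{Gin}. Ishi \cite{Ishi00} described the measures and the orbits which carry them. Their exponential families were studied by Hassairi and Lajmi \cite{HL} on symmetric cones, and by Graczyk and Ishi \cite{GI} in general. The latter paper contains the central Bartlett decomposition.

Building a homogeneous cone one row at a time goes back to Rothaus \cite{Rot}. A different row-by-row construction of the real non-central Wishart law with scalar shape was given by Ahdida and Alfonsi \cite{AA}. The earlier proofs of non-existence rest on zonal polynomials or on affine processes. Here that role is played by Proposition~\ref{sep}, which needs no invariance under a compact group.

\end{document}
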